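\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\bard}{\overline{d}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title{\scshape The phase diagram of percolation on product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest component after percolation of a Cartesian product of many graphs that need not be regular. For every connected graph $H$ and $p=c/n$, we determine its exponential order in the $n$-th power of $H$, for all but one value of $c$. If $H$ is irregular there are three distinct thresholds: the reciprocals of its maximum degree, of its spectral radius and of its average degree. We also find the scaling window at the last threshold, for all the products considered by Lichev whose degree variance is at least a power of $\log n$. There the giant component emerges along a Gaussian smoothing of the Erd\H{o}s--R\'enyi curve. For example, at its threshold the grid $\{0,1,2\}^n$ has a component with $(1+o(1))3^n/(2\sqrt{\pi n})$ vertices.
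\end{abstract}

\hspace{1em}Keywords: giant component, product graph, percolation, scaling window, variational formula

\hspace{1em}MSC Class: 05C80, 05C76, 60K35

\section{Introduction}

The phase transition discovered by Erd\H{o}s and R\'enyi~\cite{ER} has a single critical point. At a fixed distance below it, all components of the random graph on $N$ vertices have logarithmic order, and at a fixed distance above it one of them has linear order. Bollob\'as~\cite{Bol} and {\L}uczak~\cite{Luc} showed that the change takes place in a window of relative width $N^{-1/3}$, where the largest components have order $N^{2/3}$. The hypercube behaves in the same way, as was established in a line of work that includes~\cite{AKS,BKL,BCHSS,vdHN}.

Lichev~\cite{Lic} extended the threshold of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} to Cartesian products of many graphs with bounded degrees and not too small isoperimetric constants. He proved that a component of linear order appears when $p$ crosses the reciprocal of the average degree. Diskin, Erde, Kang and Krivelevich showed that for regular factors of bounded order the component sizes on both sides of the threshold match those of the random graph~\cite{DEKKreg}. For irregular factors they found the asymptotic order of the giant component and proved that it is unique~\cite{DEKKirr}. They also discovered that the analogy can break down: a subcritical product of stars may have a component whose order is a power of $N$. Collares, Doolittle and Erde~\cite{CDE} showed that this happens slightly below the threshold whenever the factors are irregular and of bounded order.

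These results do not say what replaces the Erd\H{o}s--R\'enyi picture when the factors are irregular. As far as we know, neither the order of the largest component below the threshold nor the shape of the threshold was known for any irregular power, the grid $\{0,1,2\}^n$ included. We answer both questions. One of the thresholds that we find is the reciprocal of the spectral radius; for its role in other graphs see~\cite{BBCR,CMW}.

\subsection{Notation and terminology}

The Cartesian product $G=\square_{j=1}^nG_j$ has vertex set $V=\prod_jV(G_j)$. Two vertices are adjacent if they differ in one coordinate $j$ and are adjacent in $G_j$ there. If all factors equal $H$ we write $H^{\square n}$. We put $N=|V|$, and $\bard$ and $\sigma^2$ denote the mean and the variance of the degree of a uniform vertex of $G$. The isoperimetric constant $i(F)$ of a graph $F$ is the minimum of $e(S,V(F)\setminus S)/|S|$ over $0<|S|\le|V(F)|/2$.

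The adjacency matrix of $G$ is $A$, its restriction to $W\subseteq V$ is $A[W]$, and $\lambda(\cdot)$ denotes the spectral radius. Inequalities between matrices or functions are entrywise. In the random graph $G_p$ each edge of $G$ is \emph{open} independently with probability $p$. We write $\cC(v)$ for the component of $v$, $T_p(v,w)=\Prob(w\in\cC(v))$, and $L_1\ge L_2$ for the two largest component orders. The letter $h$ denotes entropy, and logarithms are natural unless a base is shown. Asymptotics are as $n\to\infty$, and a.a.s.\ means with probability tending to one.

\subsection{Our results}

Fix a connected graph $H$ on $q\ge2$ vertices. Let $A_H$ be its adjacency matrix, $\Delta$ its maximum degree and $\lambda$ its spectral radius, and let $\bard_H$ and $\sigma_H^2$ be the mean and variance of its degrees. For $c>0$ and $t\ge0$ put
\[
K_t=K_{c,t}=\exp\big(t(cA_H-I)\big).
\]
Given $\tau>0$ and a Markov chain $X_0,\dots,X_k$ on $V(H)$, not necessarily homogeneous in time, define $\nu_0=0$ and
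\begin{equation}\label{eq:nu}
\nu_i=\min\Big\{h(X_i),\ \nu_{i-1}+h(X_i\mid X_{i-1})+\E\log K_\tau(X_{i-1},X_i)\Big\}.
\end{equation}
Let $\alpha_\tau(c)$ be the supremum of $\nu_k$ over all $k\ge0$ and all such chains. Informally, we follow the descendants of one vertex along paths whose coordinates imitate the chain. After $i$ stages they number $e^{n\nu_i}$. The second term in~\eqref{eq:nu} is their free growth, and the first accounts for there being only $e^{nh(X_i)}$ vertices available.

\begin{theorem}\label{thm:exp}
Let $G=H^{\square n}$ and $p=c/n$, where $c>0$ and $c\ne1/\lambda$. Then $\alpha(c)=\lim_{\tau\to0}\alpha_\tau(c)$ exists, and
\[
\frac1n\log L_1(G_p)\longrightarrow\alpha(c)\qquad\text{in probability.}
\]
The function $\alpha$ is non-decreasing, and it is continuous away from $1/\lambda$.
\end{theorem}

Since $H$ may itself be a product, this covers factors of several kinds in fixed rational proportions. To describe the phases, define for a probability vector $x$ on $V(H)$
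\[
\Lambda(x)=\sum_{a,b}A_H(a,b)\sqrt{x_ax_b},\qquad \Gamma(x)=\sum_ax_a\deg_H(a).
\]

\begin{theorem}\label{thm:phases}
Suppose that $H$ is irregular, so that $1/\Delta<1/\lambda<1/\bard_H$.
\begin{enumerate}
\item[a)] If $c<1/\lambda$, then $\alpha(c)=\max_a\max_{t\ge0}\log(K_t\one)(a)$. This is positive if and only if $c>1/\Delta$.
\item[b)] If $c>1/\lambda$, then $\max\{h(x):c\Lambda(x)\ge1\}\le\alpha(c)\le\max\{h(x):c\Gamma(x)\ge1\}$. In particular, $\alpha(c)=\log q$ if and only if $c\ge1/\bard_H$.
\item[c)] As $c\uparrow1/\bard_H$, we have $\log q-\alpha(c)\sim(1/c-\bard_H)^2/(2\sigma_H^2)$.
\end{enumerate}
\end{theorem}

The exponent can jump at $1/\lambda$. For the star with $s\ge2$ leaves, part a) gives the left limit $\log\frac{1+\sqrt s}2$. Part b), with mass $1/2$ on the centre and the rest spread evenly, shows that the right limit is at least $\log(2\sqrt s)$. The case $s=2$ is the grid $\{0,1,2\}^n$. Its largest component becomes exponential in $n$ at $c=1/2$, jumps from $N^{0.171\ldots}$ to at least $N^{0.946\ldots}$ at $c=1/\sqrt2$, and becomes linear at $c=3/4$.

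Our last theorem describes the final transition precisely, in the setting of~\cite{Lic}. For a standard normal variable $Z$ put $\psi(z)=\E(z+Z)_+$.

\begin{theorem}\label{thm:window}
Fix $C,\gamma>0$ and $z\in\mathbb R$. Let $G=\square_{j=1}^nG_j$, where each $G_j$ is a connected graph with at least one edge, maximum degree at most $C$, and $i(G_j)\ge n^{-\gamma}$. The factors may depend on $n$. Suppose that $\sigma\ge\log^{40}n$, and let $p=(1+z\sigma/\bard)/\bard$. Then a.a.s.
\[
L_1(G_p)=(2\psi(z)+o(1))\,\frac{\sigma}{\bard}\,N\qquad\text{and}\qquad L_2(G_p)=o\big(L_1(G_p)\big).
\]
\end{theorem}

Since $\psi(z)\sim z$ as $z\to+\infty$, this joins the familiar formula $2\eps N$ for the giant at $p=(1+\eps)/\bard$. Inside the window, however, the behaviour is very different from that of the hypercube. For an irregular power the window has relative width of order $(\log N)^{-1/2}$, and throughout it the largest component is unique and concentrated, with order $N/\sqrt{\log N}$. A polylogarithmic number of irregular factors of bounded order already produces a Gaussian window.

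We now outline the proofs. For Theorem~\ref{thm:exp} we compare $L_1$ with the least mass of a suitable solution of $f\ge\min\{1,pAf\}$, and show that this mass grows at rate $\alpha(c)$. Max--min formulas like~\eqref{eq:nu} go back to Freidlin's work on reaction--diffusion fronts~\cite{Fre}. The main difficulty is the lower bound on $L_1$, since the component fills some regions of $G$ and is exponentially sparse in others. We thin the graph according to the solution $f$, and then count open paths that have no open competitor. Counting of this kind is inspired by Martinsson's work on first-passage percolation~\cite{Mar}. A theorem of Hutchcroft~\cite{Hut} turns the resulting expectation into a typical value.

For Theorem~\ref{thm:window} we show that a vertex lies in a large component with the survival probability determined by its own degree. The exploration is analysed as in Krivelevich and Sudakov~\cite{KS}. The large components are then merged by the sprinkling method of~\cite{AKS,Lic}, which here needs an isoperimetric inequality inside the set of vertices of high degree.

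Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:exp} and~\ref{thm:phases} are proved in Section~\ref{sec:exp}, and Theorem~\ref{thm:window} in Section~\ref{sec:window}. In Section~\ref{sec:disc} we show that even above the last threshold $L_2$ can be a power of $N$, and we pose some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic preliminaries}

We use the inequalities of Harris, Bernstein, Efron--Stein and Han in their standard forms, see~\cite{BLM}.

\medskip\noindent\textbf{Tightness of the largest component:} The next result holds on every finite graph.

\begin{theorem}[\cite{Hut}, Theorem 2.2]
Let $m$ be the least integer with $\Prob(L_1\ge m)\le1/e$. Then $\Prob(L_1\ge sm)\le e^{-s/9}$ for $s\ge1$, and $\Prob(L_1<\delta m)\le27\delta$ for $0<\delta\le1$.
\end{theorem}

The first bound gives $\E|\cC(v)|\le\E L_1\le10m$. Hence, for every $\delta>0$,
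\begin{equation}\label{eq:tight}
\Prob\big(L_1<\delta\max_v\E|\cC(v)|\big)\le270\delta.
\end{equation}

\noindent\textbf{Reaching a set:}

\begin{lemma}\label{lem:super}
Let $f\ge0$ satisfy $f\ge1$ on $S\subseteq V$ and $pAf\le f$ outside $S$. Then $\Prob(\cC(v)\cap S\ne\varnothing)\le f(v)$.
\end{lemma}
\begin{proof}
Give a walk of length $j$ the weight $p^j$. By induction on $k$, the walks from $v$ of length at most $k$ that end on their first visit to $S$ have total weight at most $f(v)$. Now apply a union bound over paths.
\end{proof}

\noindent\textbf{Slightly supercritical branching processes:}

\begin{lemma}\label{lem:gw}
Let $\mathcal T$ be a Bienaym\'e--Galton--Watson tree with progeny distribution $\mathrm{Bin}(D,p)$, where $Dp=1+x$, $x>0$, and $x,p\to0$. Then $\mathcal T$ is infinite with probability $\zeta=(2+o(1))x$. Moreover, for all $r,k\ge1$,
\begin{align*}
\Prob(\mathcal T\text{ is finite, and reaches generation $r$ or has at least $k$ vertices})&\le e^{-xr/2}+2/(xk),\\
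\Prob(\mathcal T\text{ is infinite, and generation $r$ has fewer than $k$ vertices})&\le ke^{-xr/4}.
\end{align*}
\end{lemma}
\begin{proof}
Expanding $1-\zeta=(1-p\zeta)^D$ gives the value of $\zeta$, and shows that $\mu=Dp(1-p\zeta)^{D-1}$ equals $1-(1+o(1))x$. We use the usual decomposition of $\mathcal T$, see~\cite[Chapter 5]{LP}. Conditioned to be finite, $\mathcal T$ is a branching process with mean $\mu$, and the first bound follows from Markov's inequality.

Conditioned to be infinite, its vertices with infinitely many descendants form a branching process $(Z_t)$ without deaths, in which a vertex has at least two children with probability $1-\mu$. As $Z/(Z+B)\le1-B/(2Z)$ for $0\le B\le Z$, we get $\E[1/Z_{t+1}\mid Z_t]\le(1-x/4)/Z_t$. The second bound follows from Markov's inequality for $1/Z_r$.
\end{proof}

\subsection{Combinatorial preliminaries}

\textbf{Isoperimetry:} A \emph{$j$-fibre} is a copy of $G_j$ obtained by fixing all the other coordinates. Bounds like the next one are well known, see for instance~\cite{DEKKiso}.

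\begin{lemma}\label{lem:edges}
If all factors have maximum degree at most $C$, then every non-empty $S\subseteq V$ satisfies $2e(S)\le C|S|\log_2|S|$.
\end{lemma}
\begin{proof}
Let $X$ be uniform on $S$. By Han's inequality, $\log|S|\ge\sum_jh(X_j\mid(X_i)_{i\ne j})$. The right side is at least $\log2$ times the expected number of fibres through $X$ that contain another point of $S$. Each such fibre contains at most $C$ neighbours of $X$.
\end{proof}

Put $V_t=\{v\in V:\deg(v)\ge t\}$. The following proof uses canonical paths that stay in a half-space, as in~\cite{MS}. We obtain them from the cycle lemma~\cite{Spi}.

\begin{lemma}\label{lem:half}
Let the factors be as in Theorem~\ref{thm:window}. For every $t$ and every $U\subseteq V$, at least
\[
\frac{|V_t\cap U|\,|V_t\setminus U|}{n^{1+\gamma}N}
\]
edges of $G[V_{t-C}]$ have exactly one endpoint in $U$.
\end{lemma}
\begin{proof}
Take $x\in V_t\cap U$ and $y\in V_t\setminus U$. Put $a_j=\deg_{G_j}(y_j)-\deg_{G_j}(x_j)$, and let $\bar a$ be the mean of these numbers. Let $s$ be the index that cyclically follows a minimum of the partial sums of $a_j-\bar a$. Change the coordinates of $x$ into those of $y$ one at a time, in cyclic order from $s$. After $i$ changes the degree is at least $\deg(x)+i\bar a\ge t$. Some change therefore leads from $u\in V_t\cap U$ to $u'\in V_t\setminus U$ within a fibre $F$.

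Given $s$, $u$ and $u'$, there are at most $N/|F|$ possible pairs $(x,y)$. Summing over the fibres that meet $V_t$,
\[
|V_t\cap U|\,|V_t\setminus U|\le nN\sum_F\frac{|F\cap U|\,|F\setminus U|}{|F|}\le n^{1+\gamma}N\sum_Fe(F\cap U,F\setminus U).
\]
All these fibres lie in $V_{t-C}$.
\end{proof}

\noindent\textbf{Types:} For the rest of this section and in Section~\ref{sec:exp}, $G=H^{\square n}$ and $p=c/n$, and implicit constants may depend on $H$ and the other fixed parameters. The \emph{type} $x(v)$ of a vertex is the empirical distribution of its coordinates. The vertices of one type form a \emph{class}. There are at most $(n+1)^q$ classes, and the class of type $x$ has $e^{nh(x)+O(\log n)}$ elements. Permutations of the coordinates are automorphisms of $G$ and act transitively on each class. A function is \emph{invariant} if it is constant on classes, and $f[\cX]=\sum_{v\in\cX}f(v)$ is its \emph{mass} on $\cX$.

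We have
\begin{equation}\label{eq:poisson}
\bK_t:=K_t^{\otimes n}=e^{nt(pA-I)}=\sum_{k\ge0}e^{-nt}\frac{(nt)^k}{k!}(pA)^k,
\end{equation}
and, for $c'>c$,
\begin{equation}\label{eq:scale}
K_{c',\tau}=e^{t-\tau}K_{c,t},\qquad\text{where }t=\tau c'/c.
\end{equation}
If $(X,Y)$ has law $\pi$ on $V(H)^2$, put $g(\pi)=h(Y\mid X)+\E\log K_\tau(X,Y)$. This is a continuous concave function of $\pi$. The pairs of vertices with joint empirical distribution $\pi$ number $e^{nh(\pi)+O(\log n)}$, if there are any. Hence, for an invariant $f\ge0$ and a class $\mathcal Y$,
\begin{equation}\label{eq:types}
(\bK_\tau f)[\mathcal Y]=\sum_\pi f[\cX_\pi]\,e^{ng(\pi)+O(\log n)}.
\end{equation}
The sum runs over the polynomially many joint empirical distributions whose second marginal is the type of $\mathcal Y$, and $\cX_\pi$ is the class of the first marginal.

\begin{lemma}\label{lem:walks}
There is $C_0=C_0(H,c)\ge1$ such that all entries of $(pA)^k$ are at most $(C_0k/n)^{k/2}$ for $1\le k\le n$.
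\end{lemma}
\begin{proof}
The matrix $e^{tA_H}$ is positive definite, so its largest entry is diagonal. For $t\le1$ this entry is $1+O(t^2)$. Thus $t^kA^k(v,w)/k!\le e^{tA}(v,w)\le e^{O(nt^2)}$. Take $t=\sqrt{k/n}$.
\end{proof}

We put $\tau_0=1/(5C_0)$. The same $C_0$ and $\tau_0$ serve for all smaller values of $c$.

\begin{lemma}\label{lem:spec}
\begin{enumerate}
\item[a)] If $W$ is a union of classes, then $\lambda(A[W])\le n\max_{v\in W}\Lambda(x(v))+O(\sqrt n)$.
\item[b)] Let $x$ have full support and put $W_\eps(x)=\{v:\|x(v)-x\|_\infty\le\eps\}$. For each $\delta>0$, if $\eps$ is small enough and $n$ is large, then $\lambda(A[W_\eps(x)])\ge n(\Lambda(x)-\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By averaging, $A[W]$ has an invariant non-negative top eigenvector. Use the orthonormal basis $\one_\cX/\sqrt{|\cX|}$ of the invariant functions. Suppose that the letter $a$ occurs $n_a$ times in the vertices of $\cX$. For each neighbour $b$ of $a$, the entry of $A$ between $\cX$ and the class obtained by changing one $a$ into $b$ is $\sqrt{n_a(n_b+1)}$. There are no other non-zero entries, so the row sum at a class of type $x$ is $n\Lambda(x)+O(\sqrt n)$. This gives a).

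For b), test on the all-ones vector in this basis. All but a proportion $o(1)$ of the classes in $W_\eps(x)$ have all their neighbouring classes in $W_\eps(x)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:exp} and~\ref{thm:phases} -- the exponent}\label{sec:exp}

Call an invariant function $f:V\to(0,1]$ \emph{$c$-admissible} if it has mass at least $1$ on every class and
\[
f\ge\min\{1,pAf\}.
\]
Let $M_n(c)$ be the infimum of $\|f\|_1$ over such functions. We first evaluate $M_n(c)$ and then compare it with $L_1$.

\begin{lemma}\label{lem:M}
Let $c<c'$, $\tau>0$ and $a=\max\{1,c\Delta\}$. Then
\[
\alpha_\tau(c)-a\tau\le\liminf\frac{\log M_n(c)}n\le\limsup\frac{\log M_n(c)}n\le\alpha_\tau(c')+\frac{a\tau c'}c.
\]
\end{lemma}
\begin{proof}
Let $f$ be admissible and $0\le\phi\le f$. If $a^k\|\phi\|_\infty\le1$, then by induction $(pA)^j\phi\le\min\{1,pAf\}\le f$ for $1\le j\le k$. After rescaling $\phi$, we get in general that $(pA)^k\phi\le(1+a^k\|\phi\|_\infty)f$. Put $\delta=e^{-a\tau n}$. By~\eqref{eq:poisson},
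\begin{equation}\label{eq:step}
\bK_\tau\phi\le2f\qquad\text{whenever }0\le\phi\le\min\{f,\delta\}.
\end{equation}
Fix a chain $X_0,\dots,X_k$ and choose $n$ trajectories whose empirical law tends to its law. Let $\cX_i$ be the class given by their positions at time $i$. We claim that $f[\cX_i]\ge\delta e^{n\nu_i-o(n)}$. This is clear for $i=0$. If it holds for $i-1$, then $\phi=\min\{f,\delta\}\one_{\cX_{i-1}}$ has mass at least $\delta e^{n\nu_{i-1}-o(n)}$, because $\nu_{i-1}\le h(X_{i-1})$. Now~\eqref{eq:step} and~\eqref{eq:types} give the claim for $i$. The lower bound follows.

For the upper bound, work with the parameters $c'$ and $\tau$, and let $\nu(y)$ be the supremum of $\nu_k$ over the chains whose last variable has law $y$. Then $0\le\nu(y)\le\min\{h(y),\alpha_\tau(c')\}$. Extending a chain by one step shows that $\nu(y)\ge\min\{h(y),\nu(x)+g(\pi)\}$ for every $\pi$ with marginals $x$ and $y$. Put
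\[
U(v)=\exp\big(n\nu(x(v))-nh(x(v))\big)\le1.
\]
By~\eqref{eq:types}, $K_{c',\tau}^{\otimes n}U\le n^{O(1)}U$ wherever $U<1$. Return to the parameter $c$ and put $t=\tau c'/c>\tau$. By~\eqref{eq:scale}, for large $n$ we have $\bK_tU\le U$ wherever $U<1$.

Let $F=\int_0^t\bK_sU\,ds$. Then $n(pA-I)F=\bK_tU-U$, so $pAF\le F$ wherever $U<1$. Also $F\ge U/(2n)$, since $\bK_s\ge e^{-ns}I$. For a large constant $j$, the function $f=\min\{1,n^jF\}$ therefore equals $1$ wherever $U=1$ and has mass at least $1$ on each class. It is admissible, and $\|f\|_1\le n^jte^{ant}\|U\|_1\le n^{O(1)}e^{ant+n\alpha_\tau(c')}$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $c<c'$, then a.a.s.\ $L_1(G_p)=O(n^2M_n(c'))$.
\end{lemma}
\begin{proof}
Let $f$ be $c'$-admissible with $\|f\|_1\le2M_n(c')$, and put $S=\{f=1\}$ and $W=V\setminus S$. On $W$ we have $(c'/n)Af\le f$. By Lemma~\ref{lem:super} and Markov's inequality, a.a.s.\ the components that meet $S$ contain at most $n\|f\|_1$ vertices in total.

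It remains to consider $G_p[W]$. Fix $c''\in(c,c')$ and put $B=(c''/n)A[W]$, so that $Bf\le(c''/c')f$ on $W$. The function $u=\sum_kB^k\one$ on $W$ is invariant and satisfies $u=\one+Bu$. Since $f$ has mass at least $1$ on each class and $B$ is symmetric,
\[
\max u\le\langle f,u\rangle=\sum_k\langle B^kf,\one\rangle\le\frac{\|f\|_1}{1-c''/c'}=:u_*.
\]
Choose $\eta>0$ with $c(e^y-1)\le c''y$ for $0\le y\le\eta$, and put $s=\eta/u_*$. The component of $v$ in $G_p[W]$ is dominated by the branching process in which a particle has a child at each neighbour in $W$ independently with probability $p$. Its total size $Y_v$ satisfies $\E e^{sY_v}\le e^{su(v)}$. This follows by induction on the number of generations, because
\[
e^s\prod_{w\in W,\,w\sim v}\big(1+p(e^{su(w)}-1)\big)\le e^{s+s(Bu)(v)}=e^{su(v)}.
\]
Thus $\Prob(Y_v\ge n^2u_*)\le e^{\eta-\eta n^2}$, and a union bound finishes the proof.
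\end{proof}

We turn to the lower bound. The next lemma gives conditions under which a first moment over walks is almost a probability.

\begin{lemma}\label{lem:path}
Fix $R>0$. Let $r,m:V\to[0,1]$, and put $W=\{r>0\}$, $B=\diag(r)\,pA$ and $u=\sum_{k\le Rn}B^km$. Suppose that
\begin{equation}\label{eq:hyp}
\text{all entries of $(pA[W])^k$ are at most $n^{-4}$, for }\tau_0n\le k\le Rn.
\end{equation}
\begin{enumerate}
\item[a)] Mark each vertex $w$ with probability $m(w)$, independently of everything else. If $u\le2/n$, then $\cC(v)$ contains a marked vertex with probability at least $e^{-O(\sqrt n)}u(v)$.
\item[b)] For all $v,w$ we have $T_p(v,w)\ge e^{-O(\sqrt n)}\sum_{k\le Rn}B^k(v,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\le\tau_0n+2$ we bound $B^k\le pAB^{k-1}\le(pA)^k$ by Lemma~\ref{lem:walks}. For larger $k\le Rn$, the entries of $pAB^{k-1}$ are $O(n^{-4})$ by~\eqref{eq:hyp}. Hence, for $j=1,2,3$,
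\begin{equation}\label{eq:bubble}
\sum_{j\le k\le Rn}(pAB^{k-1})(v,w)=O(n^{-j/2}).
\end{equation}
In particular $m=\one_{\{w\}}/n$ gives $u\le2/n$, so b) follows from a).

To prove a), declare each vertex $w$ \emph{passable} with probability $r(w)$, again independently. A self-avoiding path from $v$ of length at most $Rn$ is \emph{good} if its edges are open, its last vertex is marked and its other vertices are passable. Every walk is a self-avoiding path with a closed walk attached at each vertex. By~\eqref{eq:bubble}, $\sum_{k\le Rn}B^k(w,w)=1+O(1/n)$. Therefore
\[
u(v)\le(1+O(1/n))^{Rn+1}\sum_P\Prob(P\text{ is good})=O(1)\sum_P\Prob(P\text{ is good}).
\]

Fix a path $P$. If $P$ and another path are both good, then one of the following \emph{obstacles} is present.
\begin{enumerate}
\item A vertex of $P$ other than the last one is marked.
\item An open path of length at most $Rn$ joins two distinct vertices of $P$, uses no edge of $P$, and has passable interior vertices outside $P$.
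\item An open path of length between $1$ and $Rn$ starts on $P$, has no other vertex on $P$, has passable interior vertices, and ends at a marked vertex.
\end{enumerate}
Indeed, either the other path is an initial segment of $P$, or we may follow it from its first edge outside $P$ until it returns to $P$ or ends.

The expected number of obstacles of the first and third kinds is at most $\sum_{w\in P}(m+pAu)(w)=O(1)$. For the second kind, paths of length one contribute $O(\log n)$ by Lemma~\ref{lem:edges}. Paths of length two contribute $O(n^2p^2)=O(1)$, since distinct vertices have boundedly many common neighbours. Longer paths contribute $O(n^2\cdot n^{-3/2})$ by~\eqref{eq:bubble}.

Each obstacle is an increasing event of probability at most $1/2$, and the obstacles are jointly independent of the event that $P$ is good. By Harris's inequality, the probability that $P$ is the only good path is at least $e^{-O(\sqrt n)}\Prob(P\text{ is good})$. These events are disjoint for different $P$, so we may sum them.
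\end{proof}

Two vertices at distance $k$ are joined by at least $k!/q^k$ geodesics. Apply part b) with $r=1$ and $R<\tau_0$, so that~\eqref{eq:hyp} is vacuous. It shows that for every $\delta>0$ there is $\eps>0$ such that, for large $n$,
\begin{equation}\label{eq:near}
T_p(v,w)\ge e^{-\delta n}\qquad\text{whenever $v$ and $w$ are at distance at most }\eps n.
\end{equation}

We show next that the classes with $c\Lambda>1$ are filled, up to a subexponential factor.

\begin{lemma}\label{lem:core}
Let $\cX=\cX_n$ be classes whose types converge to $x$, where $c\Lambda(x)>1$. Then $\sum_{v\in\cX}T_p(w,v)=e^{-o(n)}|\cX|$ for every $w\in\cX$.
\end{lemma}
\begin{proof}
Suppose first that $x$ has full support, and fix $0<\delta<h(x)/2$. We prove that for all small $\eps$ the set $W=W_\eps(x)$ satisfies
\begin{equation}\label{eq:fill}
\sum_{v,w\in W}T_p(v,w)\ge e^{n(2h(x)-5\delta)}\qquad\text{for large }n.
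\end{equation}
Write $\Lambda=\Lambda(x)$, and let $\phi=\sqrt x$ and $\beta(a)=(A_H\phi)(a)/\phi(a)$, so that $\sum_ax_a\beta(a)=\Lambda$. The symmetric matrix $Q=A_H-\diag(\beta)$ has non-negative off-diagonal entries and annihilates the positive unit vector $\phi$. Hence $0$ is its largest eigenvalue, and it is simple. It follows that $e^{tQ}(a,a)$ decreases strictly from $1$ to $x_a$. So
\[
\ell(t)=\sum_ax_a\log e^{tQ}(a,a)
\]
decreases strictly from $0$ to $-h(x)$.

Choose $s_1\ge\tau_0$ with $\ell(s_1/\Lambda)\le-h(x)+\delta$. By monotonicity in $p$ we may lower $c$ until $\eta=\log(c\Lambda)$ satisfies $0<\eta s_1<-\ell(\tau_0/\Lambda)$. Put $R=(h(x)-2\delta)/\eta$. Treating $s\le s_1$ and $s\ge s_1$ separately, we see that
\begin{equation}\label{eq:neg}
\eta s+\ell(s/\Lambda)\ \text{ is negative and bounded away from zero for }\tau_0\le s\le R.
\end{equation}

For $v\in W$ we have $\sum_j\beta(v_j)\le n(\Lambda+O(\eps))$. Therefore $e^{tA[W]}\le e^{tn(\Lambda+O(\eps))}(e^{tQ})^{\otimes n}$ on $W\times W$. As $e^{tQ}(a,b)^2\le e^{tQ}(a,a)e^{tQ}(b,b)$, the entries of $(e^{tQ})^{\otimes n}$ on $W\times W$ are at most $e^{n\ell(t)+O(\eps n)}$. Let $k=sn$ with $s\le R$, and use $A[W]^k\le k!\,t^{-k}e^{tA[W]}$ with $t=s/\Lambda$. By Stirling's formula, the entries of $(pA[W])^k$ are at most
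\[
\exp\Big(n\big(\eta s+\ell(s/\Lambda)+O(\eps)+o(1)\big)\Big).
\]
By~\eqref{eq:neg}, hypothesis~\eqref{eq:hyp} holds when $\eps$ is small.

Let $\chi\ge0$ be an invariant unit top eigenvector of $A[W]$. Then $\chi(v)^2$ is at most the reciprocal of the size of the class of $v$, so $\chi^2\le e^{-n(h(x)-\delta)}$ for small $\eps$. With $k=\lfloor Rn\rfloor$, Lemma~\ref{lem:spec}~b) gives
\[
\langle\one,(pA[W])^k\one\rangle\ge\frac{(p\lambda(A[W]))^k}{\|\chi\|_\infty^2}\ge e^{n(h(x)-3\delta)}e^{n(h(x)-\delta)}.
\]
Lemma~\ref{lem:path}~b) with $r=\one_W$ now proves~\eqref{eq:fill}.

For general $x$, apply~\eqref{eq:fill} at a nearby vector $x'$ of full support with $c\Lambda(x')>1$ and $h(x')\ge h(x)-\delta$. Map each $v\in W_\eps(x')$ to a nearest vertex $\hat v\in\cX$. If $x'$ is close enough to $x$ and $\eps$ is small, then~\eqref{eq:near} applies to $v$ and $\hat v$, and each vertex of $\cX$ has at most $e^{\delta n}$ preimages. By Harris's inequality, $T_p(\hat v,\hat w)\ge e^{-2\delta n}T_p(v,w)$. Hence $\sum_{v,w\in\cX}T_p(v,w)\ge e^{n(2h(x)-11\delta)}$. Since $\delta$ may be taken arbitrarily small and the vertices of $\cX$ are equivalent, the lemma follows.
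\end{proof}

\begin{lemma}\label{lem:lower}
Let $c_1<c$, and percolate $H^{\square(n+1)}$ with $p=c/n$. Then $\max_v\E|\cC(v)|\ge e^{-o(n)}M_n(c_1)$.
\end{lemma}
\begin{proof}
We work in $G=H^{\square n}$ until the last step. Put $p_1=c_1/n$ and fix $c_2\in(c_1,c)$. Call a class of type $x$ \emph{dense} if $c_2\Lambda(x)\ge1$, and let $W$ be the union of the other classes. By Lemma~\ref{lem:spec}~a), $p_1\lambda(A[W])\le\theta$ for a constant $\theta<1$ and all large $n$.

Let $s_\cX=\one_\cX$ if $\cX$ is dense, and $s_\cX=\one_\cX/|\cX|$ otherwise. Monotone iteration from zero gives an invariant solution of
\[
f_\cX=\min\{1,\ s_\cX+\one_W\,p_1Af_\cX\}.
\]
The function $\min\{1,\sum_\cX f_\cX\}$ is $c_1$-admissible. Indeed, it dominates every $s_\cX$, it equals $1$ outside $W$, and on $W$ we may use the subadditivity of $y\mapsto\min\{1,y\}$. So we may fix a class $\cX$ for which $f=f_\cX$ satisfies $\|f\|_1\ge(n+1)^{-q}M_n(c_1)$. Note also that $\|f\|_1\ge1$.

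Write $f=\rho\cdot(s_\cX+\one_Wp_1Af)$ with $\rho:V\to(0,1]$. Put $r=\rho\one_W$ and $B=\diag(r)\,p_1A$. Then $f=\rho s_\cX+Bf$, so
\[
f=\sum_{k\le Rn}B^k(\rho s_\cX)+B^{\lfloor Rn\rfloor+1}f.
\]
The last term has $\ell^1$-norm $O(N\theta^{Rn})$, which is less than $1/2$ for a large constant $R$. Apply Lemma~\ref{lem:path}~a) with parameter $p_1$ and $m=\rho s_\cX/n$. Its hypotheses hold because $u\le f/n\le1/n$ and the entries of $(p_1A[W])^k$ are at most $\theta^k$. As $\|u\|_1\ge\|f\|_1/(2n)$, the expected number of vertices joined in $G_p$ to a marked vertex is at least $e^{-o(n)}M_n(c_1)$.

If $\cX$ is not dense, then $\sum_wm(w)\le1$. That expectation is then at most $\max_w\E|\cC(w)|$, and we are done.

Suppose that $\cX$ is dense. All marks lie in $\cX$, so $\sum_y\Prob(\cC(y)\cap\cX\ne\varnothing)\ge e^{-o(n)}M_n(c_1)$. By Lemma~\ref{lem:core} and the compactness of $\{c_2\Lambda\ge1\}$, the quantity $\kappa=|\cX|^{-1}\sum_{v\in\cX}T_p(w,v)$ is $e^{-o(n)}$, and it is the same for all $w\in\cX$. The graph $H^{\square(n+1)}$ contains two copies of $G$ joined by a perfect matching. Expose the first copy. If $y$ is joined there to some $w\in\cX$, then with conditional probability at least $pT_p(w,v)$ it is joined to the vertex $v$ of the second copy. Sum over $y$ and average over $v\in\cX$. Some $v$ in the second copy has $\E|\cC(v)|\ge p\kappa e^{-o(n)}M_n(c_1)$.
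\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Put $\underline\alpha=\liminf_{\tau\to0}\alpha_\tau$ and $\overline\alpha=\limsup_{\tau\to0}\alpha_\tau$. Both are non-decreasing, because $K_{c,\tau}$ increases with $c$. Let $c_1<c<c'$. Lemma~\ref{lem:M} gives $\overline\alpha(c)\le\underline\alpha(c')$. Combine it with Lemma~\ref{lem:upper}, with Lemma~\ref{lem:lower} for $n-1$, and with~\eqref{eq:tight}, using intermediate parameters where needed. We obtain that a.a.s.
\[
\underline\alpha(c_1)-o(1)\le\frac1n\log L_1(G_p)\le\underline\alpha(c')+o(1).
\]
It remains to show that $\underline\alpha$ is continuous away from $1/\lambda$.

Let $c<1/\lambda$, so that the entries of $K_t$ are at most $1$. Let $g_i$ be the value of $g$ at the law of $(X_{i-1},X_i)$. By the Markov property,
\[
g_1+\dots+g_l=h(X_1,\dots,X_l\mid X_0)+\E\log\prod_{i\le l}K_\tau(X_{i-1},X_i).
\]
Jensen's inequality, applied conditionally on $X_0$ and $X_l$, bounds this by $h(X_l\mid X_0)+\E\log K_{l\tau}(X_0,X_l)\le h(X_l)$. Hence the second term always attains the minimum in~\eqref{eq:nu}, and $\nu_k=g_1+\dots+g_k$. Conditioning on $X_0$ alone gives $\nu_k\le\E\log(K_{k\tau}\one)(X_0)$. Equality holds for the chain that starts at a fixed vertex and whose law is proportional to $\prod_iK_\tau(X_{i-1},X_i)$. Therefore
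\begin{equation}\label{eq:sub}
\underline\alpha(c)=\max_a\max_{t\ge0}\log(K_t\one)(a).
\end{equation}
This is continuous in $c<1/\lambda$, since $K_t\one\le\sqrt q\,e^{-t(1-c\lambda)}$.

Now let $1/\lambda<c<c'$, with $\eta=(c'/c-1)/(c\lambda-1)<1$, and put $t=\tau c'/c$. Let $\phi$ be the positive unit top eigenvector of $A_H$. The law $\pi^*(a,b)=e^{-t(c\lambda-1)}\phi(a)K_{c,t}(a,b)\phi(b)$ has both marginals equal to $\phi^2$, and $g(\pi^*)=t(c\lambda-1)$ for the parameters $(c,t)$. Take a chain whose consecutive pairs have laws $\pi_i$, with values $g_i$ and $\nu_i$ for the parameters $(c',\tau)$. The laws $(1-\eta)\pi_i+\eta\pi^*$ define a new chain. By concavity and~\eqref{eq:scale}, its values of $g$ for the parameters $(c,t)$ are at least
\[
(1-\eta)\big(g_i-(t-\tau)\big)+\eta t(c\lambda-1)\ge(1-\eta)g_i.
\]
Its entropies are at least $(1-\eta)h(X_i)$. So $\alpha_t(c)\ge(1-\eta)\alpha_\tau(c')$, and hence $(1-\eta)\underline\alpha(c')\le\underline\alpha(c)\le\underline\alpha(c')$. This gives continuity on $(1/\lambda,\infty)$.
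\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
The formula in a) is~\eqref{eq:sub}. We have $K_t\one\le e^{t(c\Delta-1)}$, and $(K_t\one)(a)=1+t(c\Delta-1)+O(t^2)$ if $a$ has degree $\Delta$. This settles when the formula is positive.

For b), Lemma~\ref{lem:core} and~\eqref{eq:tight} give $\alpha(c)\ge h(x)$ when $c\Lambda(x)>1$. The case $c\Lambda(x)=1$ follows by continuity in $c$. Next, monotone iteration gives an admissible solution of $f=\min\{1,s+pAf\}$, where $s=\sum_\cX\one_\cX/|\cX|$. Summing over $V$ gives $\|f\|_1\le(n+1)^q+\sum_vp\deg(v)f(v)$. Since $p\deg(v)=c\Gamma(x(v))$, for every $\eta\in(0,1)$ we get
\[
\eta\|f\|_1\le(n+1)^q+c\Delta\,\big|\{v:c\Gamma(x(v))\ge1-\eta\}\big|.
\]
Apply Lemma~\ref{lem:M} and let $\eta\to0$ to obtain the upper bound. The last assertion of b) holds because $\Lambda=\Gamma=\bard_H$ at the uniform distribution.

For c), write $x=\one/q+y$. Then
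\[
h(x)=\log q-\tfrac q2\|y\|_2^2+O(\|y\|_2^3),\qquad\Gamma(x)=\bard_H+\langle\deg_H-\bard_H,y\rangle,\qquad\Gamma(x)-\Lambda(x)=O(\|y\|_2^2).
\]
Since $\|\deg_H-\bard_H\|_2^2=q\sigma_H^2$, the Cauchy--Schwarz inequality and its equality case give the stated asymptotics for both bounds in b).
\end{proof}

\section{Proof of Theorem~\ref{thm:window} -- the scaling window}\label{sec:window}

In this section $G$ is as in Theorem~\ref{thm:window}. We put
\[
\eps=\sigma/\bard,\qquad\kappa=\sigma^{0.9},\qquad r=\lceil n\sigma^{-0.8}\rceil,\qquad k=\lceil\exp(\log^3n)\rceil,\qquad m=\lceil2\log_2n\rceil.
\]
Note that $n\le\bard\le Cn$, $\sigma=O(\sqrt n)$, $N\ge2^n$, $\kappa/n=o(\eps)$ and $\kappa r/n\ge\log^4n$. A component is \emph{large} if it has at least $k$ vertices. A quantity is \emph{negligible} if it is $O(n^{-j})$ for every fixed $j$.

\begin{lemma}\label{lem:local}
Let $p=(1+O(\eps))/\bard$, and let $G^*$ be either $G$ or the product of its last $n-m$ factors. Uniformly over all but a negligible proportion of the vertices $v$ of $G^*$,
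\[
\Prob(v\text{ lies in a large component of }G^*_p)=(2+o(1))\big(p\deg_{G^*}(v)-1\big)_++o(\eps).
\]
\end{lemma}
\begin{proof}
All degrees and components in this proof are taken in $G^*$. Call $v$ \emph{typical} if $|\deg(v)-\bard|\le\sigma^{1.1}$. By Bernstein's inequality, all but a negligible proportion of the vertices are typical. Let $\mathcal E_v$ be the event that an open path of length at most $r$ leads from $v$ to a vertex whose degree differs from $\deg(v)$ by more than $\kappa$. We first show that $\mathcal E_v$ is usually very unlikely.

If $v$ is typical and the path is stopped at the first such vertex, then all its degrees are at most $D_0=\bard+2\sigma^{1.1}$. Let $A_0$ be the adjacency matrix of the subgraph induced by the vertices of degree at most $D_0$. Let $(Y_t)$ be the continuous-time walk that crosses each edge at rate one, started from the uniform distribution, which is stationary. Its transition matrix satisfies $P_t\ge e^{-tD_0}t^jA_0^j/j!$. Taking $t=j/D_0$ gives $A_0^j\le3\sqrt j\,D_0^jP_t$. Therefore
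\begin{equation}\label{eq:dev}
\frac1{|V(G^*)|}\sum_{v\text{ typical}}\Prob(\mathcal E_v)\le\sum_{j=1}^r3\sqrt j\,(pD_0)^j\,\Prob\big(|\deg(Y_{j/D_0})-\deg(Y_0)|>\kappa\big).
\end{equation}
Here $(pD_0)^j\le\exp(O(\sigma^{0.3}))$. The coordinates of $Y$ are independent, so $\deg(Y_t)-\deg(Y_0)$ is a sum of independent centred variables bounded by $C$. The Laplacian of each factor has eigenvalues at most $2C$, so the variance of this sum is at most $4Ct\sigma^2=O(\sigma^{1.2})$. By Bernstein's inequality, each probability on the right of~\eqref{eq:dev} is $\exp(-\Omega(\sigma^{0.6}))$. Thus~\eqref{eq:dev} is negligible. By Markov's inequality we may assume from now on that $v$ is typical and that $\Prob(\mathcal E_v)$ is negligible.

For the upper bound, put $D=\lceil\max\{\deg(v),1/p\}+\kappa\rceil$. Then $x=pD-1$ satisfies $x\ge p\kappa$ and $x=(p\deg(v)-1)_++o(\eps)=o(1)$. A breadth-first exploration through vertices of degree at most $D$ is dominated by the tree of Lemma~\ref{lem:gw}. If $\cC(v)$ is large and $\mathcal E_v$ fails, then this tree reaches generation $r$ or has at least $k$ vertices. Since $xr=\Omega(\log^4n)$, the probability of this is $(2+o(1))x$ plus a negligible term.

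For the lower bound we may assume that $\deg(v)\ge1/p+4\kappa$. Put $D=\lfloor\deg(v)-2\kappa\rfloor$, so that again $x=pD-1\ge p\kappa$. Explore $\cC(v)$ breadth first, querying only edges to undiscovered vertices. Read the answers from independent Bernoulli variables $\xi_1,\xi_2,\dots$ with mean $p$, and put $S_j=1+\xi_1+\dots+\xi_{jD}$. The recursion $b_0^*=1$, $b_{t+1}^*=S_{b_t^*}$ gives the number of vertices in generations $0,\dots,t$ of a tree as in Lemma~\ref{lem:gw}. Outside an event of negligible probability, $\mathcal E_v$ fails and $S_j\le j\log^2n$ for all $j\ge1$. Assume this, and assume that $|\cC(v)|<k$.

Let $b_t$ be the number of vertices within distance $t$ of $v$ in $G^*_p$. We claim that $b_{t+1}\ge S_{b_t}$ for $t<r$. This is clear if $b_{t+1}\ge b_t\log^2n$. Otherwise, consider the moment when the first $b_t$ vertices have been processed. Every edge from one of them to a vertex outside the $b_{t+1}$ discovered ones has been queried. By Lemma~\ref{lem:edges}, the number of queries is at least
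\[
b_t(\deg(v)-\kappa)-Cb_{t+1}\log_2k\ge b_tD.
\]
Exactly $b_{t+1}-1$ of them were answered positively, which proves the claim.

By induction, $b_r^*\le b_r<k$. So $\Prob(|\cC(v)|\ge k)$ is at least $\Prob(b_r^*\ge k)$ minus a negligible term. Lemma~\ref{lem:gw} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
For a uniform vertex $v$, the variable $\Xi=(\deg(v)-\bard)/\sigma$ has variance one. It converges in law to a standard normal variable, by Lindeberg's theorem. Since $p\deg(v)-1=\eps(z+\Xi)+z\eps^2\Xi$, Lemma~\ref{lem:local} shows that the expected number of vertices in large components of $G_p$ is $(2\psi(z)+o(1))\eps N$.

Changing one edge changes this number by at most $2k$. By the Efron--Stein inequality its variance is $O(nk^2N)=o(\eps^2N^2)$. Hence a.a.s.
\begin{equation}\label{eq:two}
L_1+L_2\le(2\psi(z)+o(1))\eps N.
\end{equation}
It remains to prove the matching lower bound for $L_1$.

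Write $G_p=G_{p_1}\cup G_{p_2}$ with independent rounds and $p_2=n^{-2}$. Then $p_1\bard=1+(z+o(1))\eps$. Fix $0<\eta<\psi(z)/5$ and put $t=1/p+2\eta\sigma$. Let $\mathcal L$ be the union of the large components of $G_{p_1}$. By Lemma~\ref{lem:local}, the vertices outside $V_t$ contribute at most $(4\eta+o(1))\eps N$ to $\E|\mathcal L|$. The same variance bound shows that a.a.s.
\begin{equation}\label{eq:mass}
|\mathcal L\cap V_t|\ge(2\psi(z)-5\eta)\eps N.
\end{equation}

Let $\mathcal B$ be the set of vertices of $V_{t-C}$ at distance more than $m$ from $\mathcal L$ in $G$. Take $v\in V_{t-C}$ whose last $n-m$ coordinates form a vertex that is not exceptional in Lemma~\ref{lem:local}. Fix a neighbour of each of the first $m$ coordinates of $v$. Changing any subset of these coordinates to their neighbours gives $2^m\ge n^2$ vertices within distance $m$ of $v$. They lie in disjoint copies of the product of the last $n-m$ factors. By Lemma~\ref{lem:local}, each lies in a large component of its own copy with probability at least $\eta\eps\ge1/n$, independently of the others. Thus $\Prob(v\in\mathcal B)\le e^{-n}$. So $\E|\mathcal B|/N$ is negligible, and a.a.s.\ $|\mathcal B|\le n^{-5-\gamma}N$. Condition on a graph $G_{p_1}$ that satisfies this bound and~\eqref{eq:mass}.

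Call a partition $\mathcal L=X\cup Y$ into unions of components of $G_{p_1}$ \emph{balanced} if both parts have at least $\eta\eps N$ vertices in $V_t$. Fix a balanced partition. Let $U$ consist of the vertices outside $Y$ that are within distance $m$ of $X$. By Lemma~\ref{lem:half}, at least $n^{-3-\gamma}N$ edges of $G[V_{t-C}]$ leave $U$, and at least half of them avoid $\mathcal B$. Each of the latter has one endpoint within distance $m$ of $X$ and the other within distance $m$ of $Y$. It therefore lies on a walk of length at most $2m+1$ from $X$ to $Y$.

Each of these walks meets at most $(Cn)^{O(m)}$ of the others. We can thus select $Ne^{-O(\log^2n)}$ disjoint ones, and each is open in $G_{p_2}$ with probability at least $e^{-O(\log^2n)}$. The probability that none is open is at most $\exp(-Ne^{-O(\log^2n)})$. There are at most $2^{N/k}$ partitions and $k\ge\exp(\log^3n)$. So a.a.s.\ the two parts of every balanced partition are joined in $G_p$.

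On this event, group the vertices of $\mathcal L$ according to their components in $G_p$. Some group has at least $\eta\eps N$ vertices in $V_t$: otherwise, by~\eqref{eq:mass}, adding groups one at a time would produce a balanced partition whose parts are not joined. The remaining groups then have fewer than $\eta\eps N$ vertices in $V_t$ altogether. Hence $L_1\ge(2\psi(z)-6\eta)\eps N$. Let $\eta\to0$ and use~\eqref{eq:two}.
\end{proof}

\section{Discussion and further questions}\label{sec:disc}

For regular factors of bounded order, the second largest component in the supercritical regime has order $O(\log N)$~\cite{DEKKreg}. For irregular factors it has order $o(N)$~\cite{DEKKirr}. Theorem~\ref{thm:phases} implies that the logarithmic bound does not extend to them.

\begin{proposition}
There are a connected graph $H$ and constants $c>1/\bard_H$ and $\delta>0$ such that, for $G=H^{\square n}$ and $p=c/n$, a.a.s.\ $L_2(G_p)\ge N^\delta$.
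\end{proposition}
\begin{proof}
Let $s$ be a large integer and $\ell=\lceil20\log_2s\rceil$. Form $H$ from a star $J$ with centre $a_0$ and $s$ leaves, a clique on $s$ vertices, and a path $a_0a_1\dots a_\ell$ that ends in the clique. Then $\bard_H=(1/2+o_s(1))s$, so $c=3/s$ exceeds $1/\bard_H$. Since $1/s<c<1/\sqrt s$, Theorems~\ref{thm:exp} and~\ref{thm:phases} show that the subgraph $J^{\square n}$ a.a.s.\ contains a connected open subgraph of order $e^{\Omega(n)}$.

Let $S$ be the set of vertices with at least $n/4$ coordinates in the clique. Then $|V\setminus S|=o(N)$, so the giant component given by~\cite{Lic} meets $S$. Put $\phi=1$ on the leaves, $\phi(a_i)=2^i\sqrt s$, and $\phi=2^\ell\sqrt s$ on the clique. The ratio $A_H\phi/\phi$ is at most $s$ on the clique and at most $\sqrt s+2$ elsewhere. Hence $f(v)=2^{-\ell n/4}\prod_j\phi(v_j)$ satisfies $f\ge1$ on $S$, and $pAf\le c(s/4+\sqrt s+2)f\le f$ outside $S$. By Lemma~\ref{lem:super}, some vertex of $J^{\square n}$ is joined to $S$ with probability at most $(s+1)^ns^{n/2}s^{-5n}=o(1)$.
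\end{proof}

\begin{question}
For a given $H$ and $c>1/\bard_H$, what is the order of $L_2$?
\end{question}

Theorem~\ref{thm:exp} leaves out the point $c=1/\lambda$, where the exponent may jump. This is where a class first becomes filled, and it seems to be the true counterpart of the critical point of the random graph.

\begin{question}
How wide is the transition at $c=1/\lambda$, and how does $L_1$ grow across it?
\end{question}

Finally, we made no attempt to optimise the lower bound on $\sigma$ in Theorem~\ref{thm:window}. Some condition is needed, since the hypercube has $\sigma=0$ and a window of a different kind.

\begin{question}
Does Theorem~\ref{thm:window} hold whenever $\sigma\to\infty$? What happens when $\sigma$ is positive and bounded?
\end{question}

\end{document}
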